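# Counting local upper bounds: the sharp constant for five objectives and an exponential improvement of the upper bound theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klamroth, Lacour and Vanderpooten showed that the $n$ nondominated points of a discrete problem with $p$ objectives can be found with $O(n^{\lfloor p/2\rfloor})$ solver calls, one for each point and one for each local upper bound. The exponent is optimal, and the known general estimate of the constant comes from cyclic polytopes. We improve that estimate by a factor exponential in $p$, and we show that the gain cannot be more than exponential. For five objectives we determine the worst case to be $\frac{35}{36}n^2+O(n)$. Equivalently, a graph of order dimension five has at most $\frac{35}{72}n^2+O(n)$ edges, and this is sharp. This settles the first case left open by Agnarsson, Felsner and Trotter in 1999.

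## 1. Introduction

Throughout, $[p]=\{1,\dots,p\}$ and $k=\lfloor p/2\rfloor$. We put $\varepsilon_p=1$ for even $p$ and $\varepsilon_p=2$ for odd $p$. For vectors, $z<u$ means $z_i<u_i$ for all $i$.

Let $N\subset(-\infty,M)^p$ be finite. Its *local upper bounds* are the maximal points $u\in(-\infty,M]^p$ such that no $z\in N$ satisfies $z<u$ [1, Proposition 2.6]. They form the set $U(N)$. Define
$$u_p(n)=\max\{|U(N)|:|N|\le n\}.$$

The algorithm of [1] enumerates a nondominated set $N$ with exactly $|U(N)|+|N|$ solver calls. No method of this type can use fewer than $|U(N)|$ calls (Section 7). So the optimal worst-case number of calls lies between $u_p(n)$ and $u_p(n)+n$. The main complexity result of [1] is that this number is $O(n^k)$, and this is the result we sharpen.

### Previous results

- For fixed $p$, $u_p(n)=\Theta(n^k)$ [2, 3]. Thus only the dependence on $p$ can be improved. The later algorithms [4, 5] have the same bound.
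- One has $u_2(n)=n+1$ and $u_3(n)=2n+1$; see [6].
- Determining $u_p(n)$ is the top-degree case of the Upper Bound Problem for monomial ideals of Bayer, Peeva and Sturmfels. They proved [7, Theorem 6.3]
$$u_p(n)<\Phi_p(n):=\binom{n+k}{k}+\binom{n+p-k-1}{p-k-1}=\frac{\varepsilon_p}{k!}\,n^k+O_p(n^{k-1}).$$
Here $\Phi_p(n)$ is the number of facets of the cyclic $p$-polytope with $n+p$ vertices. Joswig and Loho [5] use this bound for solver calls.
- This bound is not attained for $p\ge4$ and large $n$. The reason is that complete graphs of order dimension $p$ have bounded size, which Hoşten and Morris determined [8]. That size is doubly exponential in $p$, so the resulting Turán-type saving is a factor that tends to $1$. I know of no better bound for general $p$.
- Let $e_p(n)$ be the maximum number of edges of an $n$-vertex graph whose incidence poset has dimension at most $p$. Agnarsson, Felsner and Trotter [9] proved $e_4(n)=\frac38n^2+o(n^2)$. In dimension five, the limit of $e_5(n)/n^2$ was known to lie between $\frac{24}{50}$ and $\frac{40}{81}$ [9, 10]. These results give $u_4(n)\sim\frac38n^2$ and $\frac{24}{25}\le\lim u_5(n)/n^2\le\frac{80}{81}$.

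### New results

**Theorem 1.** We have
$$u_5(n)=\tfrac{35}{36}n^2+O(n),\qquad e_5(n)=\tfrac{35}{72}n^2+O(n).$$
Moreover, $u_4(n)$ and $e_4(n)$ both equal $\frac38n^2+O(n)$.

For $p=4$ only the error term is new.

**Theorem 2.** For every $p\ge4$, the limit $\delta_p=\lim_{n\to\infty}u_p(n)/\Phi_p(n)$ exists and is an algebraic number computable from $p$. There is an absolute constant $K$ such that
$$\tfrac13\,(0.67)^p\le\delta_p\le K\,(0.9)^p .$$
Explicitly, for every integer $1\le t<k$,
$$\delta_p\le\eta_{p,t}:=\kappa_p\,\frac{t!}{k^t}\;2^{\,p\sum_{j=k-t+1}^{k}1/j},\tag{1}$$
where $\kappa_p=1$ for even $p$ and $\kappa_p=4k$ for odd $p$.

For example, $t=1$ gives $\delta_p\le 8/p$ for even $p$. An exponential gap also holds when $n$ is not large compared with $p$.

**Theorem 3.** There are absolute constants $c,K>0$ such that for all $p\ge2$ and $n\ge1$, with $\nu=\min(n,k)$,
$$\tfrac12(2e)^{-\nu}\le\frac{u_p(n)}{\Phi_p(n)}\le Ke^{-c\nu}.$$

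None of the theorems assumes general position. We do not determine closed forms for $\delta_p$ when $p\ge6$, nor the best exponential rates.

Several tools are borrowed. Replacing points by monotone sequences comes from [9], and the use of intersecting families from [8]. The entropy argument follows the random-order method of Radhakrishnan [11]. The use of random sampling in upper bound theorems goes back to Clarkson [12].

## 2. Preliminaries

Suppose no $z\in N$ satisfies $z<u$. Then $u\in U(N)$ if and only if, for each $j$ with $u_j<M$, there is a *defining point* $z\in N$ with $z_j=u_j$ and $z_i<u_i$ for all $i\ne j$. Necessity is [1, Proposition 4.1], and sufficiency is immediate. Adding or deleting dominated points does not change $U(N)$.

### Products

We have
$$u_{p+p'}(n+n')\ge u_p(n)\,u_{p'}(n').\tag{2}$$
Indeed, given $N\subset\mathbb R^p$ and $N'\subset\mathbb R^{p'}$, take the points $(z,\ell,\dots,\ell)$ for $z\in N$ and $(\ell,\dots,\ell,z')$ for $z'\in N'$, with $\ell$ sufficiently negative. By the criterion above, every element of $U(N)\times U(N')$ is a local upper bound of this set. Taking $N'=\emptyset$ shows that $u_p(n)$ is nondecreasing in $p$.

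### Generic sets

Call $N$ *generic* if no two of its points agree in any coordinate. The following standard perturbation shows that $u_p(n)$ is attained by a generic set.

Choose $\epsilon>0$ smaller than every nonzero difference among $M$ and the coordinates of the points of $N$. Increase the coordinates by less than $\epsilon$ to obtain a generic set $N'$. Each $u\in U(N)$ has no point of $N'$ strictly below it, so $u\le u'$ for some $u'\in U(N')$.

Each coordinate of $u'$ is $M$ or a perturbed coordinate. Undoing the perturbation gives a point $v$ with $u\le v\le u'$. If some $z\in N$ had $z<v$, its perturbed copy would be strictly below $u'$. Hence $v=u$ by maximality. So $u\mapsto u'$ is injective, and $|U(N)|\le|U(N')|$.

### Faces

Let $N$ be generic. For nonempty $F\subseteq N$, let $\vee F$ be the coordinatewise maximum. A point $x\in F$ *wins* the coordinates in
$$W(x,F)=\{i:x_i=(\vee F)_i\}.$$
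These sets are disjoint and cover $[p]$.

Call $F$ *irredundant* if each of its points wins a coordinate. Call $F$ a *face of $N$* if no $z\in N$ satisfies $z<\vee F$. The empty set has both properties. Faces are irredundant, and subsets of faces are faces. A face of $N$ contained in $G\subseteq N$ is a face of $G$. Dominated points lie in no face, and deleting them does not change the faces.

A graph has order dimension at most $p$ if and only if it is a subgraph of the graph of two-element faces of a generic subset of $\mathbb R^p$ [7, Theorem 6.5(a)].

For $N\ne\emptyset$, form a generic set $\widehat N$ by adding points $d^1,\dots,d^p$. Here $d^i_i=M$, and the other coordinates of $d^i$ lie below all coordinates occurring in $N$.

**Scarf's theorem** ([13]; see [7, Sections 4 and 6]). *The faces of $\widehat N$, together with $\{d^1,\dots,d^p\}$, form the boundary complex $\Sigma$ of a simplicial $p$-polytope.*

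By the defining-point criterion, $F\mapsto\vee F$ is a bijection from the $p$-element faces of $\widehat N$ to $U(N)$.

Let $\varphi_j$ be the number of $j$-element sets in $\Sigma$. The $h$-vector is defined by
$$\sum_{j=0}^p\varphi_jq^j(1-q)^{p-j}=\sum_{i=0}^ph_iq^i.\tag{3}$$
It satisfies $h_i=h_{p-i}\ge0$ [14, Chapter 8]. Setting $q=1$ gives $|U(N)|+1=\sum_i h_i$.

Fix $p$ and let $|N|\le n$. Then (3) gives $h_i=\varphi_i+O(n^{i-1})$. Only $O(n^{k-1})$ of the $k$-element sets contain some $d^i$. Writing $f(N)$ for the number of $k$-element faces of $N$, we obtain
$$|U(N)|=\varepsilon_p f(N)+O_p(n^{k-1}).\tag{4}$$

## 3. Reduction to a finite problem

In Sections 3–5 we assume $p\ge4$.

A *signed set* is a finite generic set $G\subset\mathbb R^p$ together with a subset $S_x\subseteq[p]$ for each $x\in G$. A set $S$ *splits* $W$ if both $W\cap S$ and $W\setminus S$ are nonempty. A $k$-element face $F$ of $G$ is *balanced* if $S_x$ splits $W(x,F)$ for every $x\in F$.

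The first lemma says that almost every small sample of a large set can be signed.

**Lemma 4.** Fix $p$ and $m\ge k$. Let $N$ be generic with $n$ points. All but $O_{p,m}(n^{m-1})$ of the $m$-element subsets $G\subseteq N$ can be signed so that every $k$-element face of $N$ contained in $G$ is balanced.

*Proof.* Let $G'\subseteq N$ have $m-1$ points. The *type* of $x\in N\setminus G'$ over $G'$ is the set of pairs $(E,W(x,E\cup\{x\}))$, where $E\subseteq G'$ and $E\cup\{x\}$ is a $k$-element face of $N$. The number of possible types is bounded in terms of $p$ and $m$.

Discard every set $G'\cup\{x\}$ in which $x$ is the only point of its type over $G'$. This discards $O(n^{m-1})$ sets.

Let $G$ be a remaining set and let $x\in G$. Some $x'\ne x$ has the same type as $x$ over $G\setminus\{x\}$. Put $S_x=\{i:x'_i>x_i\}$.

Let $(E,W)$ belong to this type. In the coordinates outside $W$, both $x$ and $x'$ are strictly below $\vee E$. If $W\cap S_x=\emptyset$, then $x'<\vee(E\cup\{x\})$. If $W\subseteq S_x$, then $x<\vee(E\cup\{x'\})$. Both are impossible, because $E\cup\{x\}$ and $E\cup\{x'\}$ are faces of $N$. So $S_x$ splits $W$. ∎

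Let $b_m$ be the maximum number of balanced faces in a signed set of $m$ points. Averaging over the $m$-element subsets of $N$, Lemma 4 gives
$$\frac{f(N)}{\binom nk}\le\frac{b_m}{\binom mk}+O_{p,m}(1/n).\tag{5}$$

For a signed set $G$ and a probability vector $w$ on $G$, put
$$P_G(w)=\sum_{F\text{ balanced}}\ \prod_{x\in F}w_x .$$

**Lemma 5.** For fixed $G$ and $w$, there are generic sets $N$ with $|N|\le n$ and $f(N)\ge P_G(w)n^k-O(n^{k-1})$.

*Proof.* Let $\sigma_x\in\mathbb R^p$ equal $1$ on $S_x$ and $-1$ elsewhere. Replace each $x$ by $\lfloor w_xn\rfloor$ copies $x+\tau\sigma_x$, with distinct $\tau>0$. Take the $\tau$ small enough to preserve all coordinate comparisons between different points of $G$.

Let $F$ be balanced, and let $F'$ consist of one copy of each point of $F$. We check that no point is strictly below $\vee F'$.

A point $z\in G\setminus F$ exceeds $\vee F$ in some coordinate, so each copy of $z$ exceeds $\vee F'$ there. The chosen copy of $x\in F$ wins $W(x,F)\neq\emptyset$. Any other copy of $x$ exceeds the chosen one either throughout $S_x$ or throughout its complement. Both sets meet $W(x,F)$, so this copy exceeds $\vee F'$ somewhere.

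Thus every such $F'$ is a face. Counting them proves the lemma. ∎

For distinct $x,y\in G$, write
$$D(x,y)=\{i:x_i>y_i\},\qquad \mathcal D_x=\{D(x,y):y\in G\setminus\{x\}\}.$$
A family of sets is *intersecting* if any two of its members meet. If every pair in $G$ is a face, then every $\mathcal D_x$ is intersecting. Indeed, $D(x,y)\cap D(x,z)=\emptyset$ would give $x<\vee\{y,z\}$.

**Proposition 6.** The limit $\delta_p$ exists and equals $k!\max P_G(w)$. The maximum is over signed sets $G$ with at most $2^{2^p}$ points and probability vectors $w$ on $G$.

*Proof.* Let $\lambda=\sup P_G(w)$, with no restriction on $|G|$. Uniform weights give $b_m\le\lambda m^k$. Apply (4) and (5), letting first $n$ and then $m$ tend to infinity. This gives $\limsup u_p(n)/\Phi_p(n)\le k!\lambda$. Lemma 5 and (4) give the matching lower limit.

To bound $|G|$ we use the standard weight-shifting argument [15]. Given $G$, choose a maximizer $w$ of $P_G$ with minimal support $G'$. Any two points of $G'$ lie in a common balanced face contained in $G'$. Otherwise $P_G$ would be affine under transfer of weight between them, and the support could be reduced.

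Hence every pair in $G'$ is a face of $G'$. With the inherited signs, $P_{G'}(w)\ge P_G(w)$.

The families $\mathcal D_x$ formed in $G'$ are intersecting. They are pairwise distinct, since $D(x,y)\in\mathcal D_x$ and its complement lies in $\mathcal D_y$. So $|G'|\le2^{2^p}$. ∎

The polynomial $P_G$ depends only on the signs and the $p$ coordinate orders. Thus $\delta_p$ is the largest of finitely many maxima of explicit integer polynomials over simplices. By quantifier elimination over the reals, it is algebraic and computable.

## 4. Proof of Theorem 1

Here $k=2$. Put $r=4$ if $p=4$, and $r=36$ if $p=5$. We show that $r$ is the largest size of a signed set in which every pair is balanced.

### The obstruction

**Lemma 7.** If every pair in a signed set $G$ is balanced, then $|G|\le r$.

*Proof.* We may assume $|G|\ge2$. Each $\mathcal D_x$ is intersecting, and $S_x$ splits all its members. In particular, $D(x,y)$ and its complement $D(y,x)$ each have at least two elements.

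Let $p=4$. Then $\mathcal D_x$ is an intersecting family of edges of a bipartite graph, so its members share an element $i_x$. If $i_x=i_y$ with $x\ne y$, this element would lie in both $D(x,y)$ and $D(y,x)$. So $|G|\le4$.

Let $p=5$. Write $\Gamma_x$ for the family of two-element members of $\mathcal D_x$. Say that a family $\Gamma$ of two-element subsets of $[5]$ *belongs to $x$* if $\Gamma\supseteq\Gamma_x$ and $\Gamma\cup\mathcal D_x$ is intersecting.

*No family belongs to two distinct points.* Suppose $\Gamma$ belongs to $x$ and $y$. We may assume $|D(x,y)|=2$. Then $D(x,y)\in\Gamma$, and it is disjoint from $D(y,x)\in\mathcal D_y$. This is a contradiction.

*Every point has a family of even size belonging to it.* Replacing $S_x$ by its complement if necessary, assume $|S_x|\in\{1,2\}$.

- If $S_x=\{i\}$, every member of $\mathcal D_x$ contains $i$. The family of all four pairs containing $i$ belongs to $x$.
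- If $|S_x|=2$, then $S_x$ meets every member of $\mathcal D_x$. Also $S_x\notin\Gamma_x$, since no set splits itself. Both $\Gamma_x$ and $\Gamma_x\cup\{S_x\}$ belong to $x$, and one of them has even size.

An intersecting family of pairs is a star or a triangle. On $[5]$, those of even size are the empty family, the $5\binom42=30$ stars with two edges, and the $5$ stars with four edges. Hence $|G|\le36$. ∎

### The construction

**Lemma 8.** There is a signed set of $r$ points in which every pair is balanced.

*Proof.* Consider a rooted binary tree in which the two edges leaving each internal node are labelled by complementary subsets of $[p]$. Suppose that each leaf $x$ has a set $S_x$ satisfying:

$(\ast)$ The labels on the path to $x$ form an intersecting family, and $S_x$ splits each of them.

For each $i\in[p]$, draw the tree with the edge whose label contains $i$ on the right at every node. Let $x_i$ be the position of leaf $x$ from the left. This makes the leaves a generic set.

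The set $D(x,y)$ is the label of the edge towards $x$ at the node where the paths to $x$ and $y$ separate. By $(\ast)$, any two members of $\mathcal D_x$ meet and each is split by $S_x$. So every pair is a balanced face. It remains to find such trees.

For $p=4$, use the labels $12\mid34$ at the root and $13\mid24$ at both children. For each of the four leaves, let $S_x$ be the intersection of its two labels.

For $p=5$, each node *asks* a pair $E\subset[5]$. Its "yes" edge has label $E$, and its "no" edge has label $[5]\setminus E$. The top of the tree is as follows.

- Ask $12$ first.
- If $12$ gets yes, ask $24$. If $24$ gets no, ask $25$.
- If $12$ gets no, ask $13$. If $13$ gets yes, ask $15$.
- If $12$ and $13$ both get no, ask $23$. If $23$ gets yes, ask $35$.

The eight outcomes are the rows of this table.

| Yes | No | $S$ | Further pairs | Leaves |
|---|---|---|---|---|
| 12, 24 | – | 23 | 25 | 2 |
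| 12, 25 | 24 | 23 | – | 1 |
| 12 | 24, 25 | 13 | 14, 15, 23 | 5 |
| 13, 15 | 12 | 14 | – | 1 |
| 13 | 12, 15 | 34 | 14, 23, 35 | 5 |
| 23, 35 | 12, 13 | 34 | – | 1 |
| 23 | 12, 13, 35 | 24 | 25, 34 | 3 |
| – | 12, 13, 23 | 45 | 14, 24, 34, 15, 25, 35 | 18 |

From each outcome, ask the further pairs in order, skipping any pair disjoint from one that has already received yes. Give every resulting leaf the set $S$ of its row.

In each row, every further pair meets all pairs in the first column. So the leaves correspond to the intersecting subfamilies of the further pairs, including the empty one. This gives the last column. In the final row there are $1,6,9,2$ such subfamilies of sizes $0,1,2,3$. The total number of leaves is
$$2+1+5+1+5+1+3+18=36.$$

We verify $(\ast)$. Along any path, no pair is asked twice and $S$ is never asked. The pairs that receive yes meet one another and meet $S$. Two triples in $[5]$ always meet, and a pair $E$ meets $[5]\setminus E'$ for every pair $E'\ne E$. Thus the labels together with $S$ form an intersecting family. No label is contained in $S$, so $S$ splits every label. ∎

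### Counting edges

Lemma 8 and Lemma 5, with uniform weights, give generic sets with
$$f(N)\ge\left(1-\frac1r\right)\frac{n^2}2-O(n).$$

Conversely, let $N$ be generic with $n$ points, and consider its graph of two-element faces. By Lemmas 4 and 7, it has $O(n^r)$ cliques on $r+1$ vertices.

We use the Moon–Moser inequality in the form given by Lovász and Simonovits [16]. If an $n$-vertex graph has $(1-1/\tau)n^2/2$ edges, with real $\tau\ge r$, then its number of cliques on $r+1$ vertices is at least
$$\binom{\tau}{r+1}\left(\frac n\tau\right)^{r+1}=\frac{n^{r+1}}{(r+1)!}\prod_{i=1}^r\left(1-\frac i\tau\right).$$

Define $\tau$ by $f(N)=(1-1/\tau)n^2/2$. If $\tau\ge r$, the factors with $i<r$ are at least $1/r$, so $1-r/\tau=O(1/n)$. Whether or not $\tau\ge r$, it follows that
$$f(N)\le\left(1-\frac1r\right)\frac{n^2}2+O(n).$$
This proves the formulas for $e_4$ and $e_5$. Equation (4) gives those for $u_4$ and $u_5$. ∎

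## 5. Proof of Theorem 2

Section 3 showed that $\delta_p$ exists and is algebraic and computable.

### The upper bound

We reveal a random balanced face one point at a time, together with the coordinates each point wins in the whole face. Since the orthant below a face is empty, this steadily shrinks the set of candidates for the next point. The signs limit the entropy of the extra information.

**Lemma 9.** For $1\le t<k$ and $m\ge k$, we have $k!\,b_m\le\eta_{p,t}\,m^k$.

*Proof.* Let $G$ be a signed set with $m$ points and $b>0$ balanced faces. Choose a balanced face $F$ uniformly at random, and let $X_1,\dots,X_k$ be a uniformly random ordering of it. The entropy of this sequence is $\ln(k!\,b)$. Put
$$W_a=W(X_a,F),\qquad L_a^j=W(X_a,\{X_1,\dots,X_j\})\quad(a\le j).$$
Then $W_a\subseteq L_a^j$ and $\sum_{a\le j}|L_a^j|=p$.

Let $T$ be the list of the $2k$ numbers $|W_a\cap S_{X_a}|$ and $|W_a\setminus S_{X_a}|$. These are positive integers with sum $p$. So $T$ is constant when $p$ is even, and it has at most $2k$ values when $p$ is odd.

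Given $T,X_1,\dots,X_j$, the set $W_a$ with $a\le j$ has at most
$$2^{|L_a^j|-2}\tag{6}$$
possible values. Indeed, $S_{X_a}$ divides $L_a^j$ into two known nonempty parts, and $W_a$ takes a prescribed number of elements from each. Now use $\binom{\ell}{i}\le2^{\ell-1}$ for $\ell\ge1$.

Put $s=k-t$, and reveal the variables in the order
$$T;\quad X_1,\dots,X_s;\quad W_1,\dots,W_s;\quad X_{s+1},W_{s+1},\ \dots,\ X_k,W_k.$$
We bound the conditional entropy of each step after $T$.

1. The points $X_1,\dots,X_s$ contribute at most $s\ln m$.

2. By (6), the sets $W_1,\dots,W_s$ contribute at most $(p-2s)\ln2$.

3. For $j>s$, symmetry of the ordering gives $\mathbb E|L_j^j|=p/j$. By (6), $W_j$ contributes at most $(p/j-2)\ln2$.

4. For $j>s$, the point $X_j$ lies in the already determined set
$$A_j=\{z\in G: z_i<(X_a)_i\text{ for all }a<j\text{ and }i\in W_a\}.$$
Fix $F$ and $z\in G$. Since $F$ is a face, there is a coordinate $i$ with $z_i\ge(\vee F)_i$. If the winner of $i$ is among $X_1,\dots,X_{j-1}$, then $z\notin A_j$. This event has probability $(j-1)/k$. Hence $\mathbb E|A_j|\le m(k-j+1)/k$. By Jensen's inequality, $X_j$ contributes at most $\ln\big(m(k-j+1)/k\big)$.

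The chain rule now gives
$$\ln(k!\,b)\le H(T)+k\ln m+\ln\frac{t!}{k^t}+\Big(p-2k+p\sum_{j=s+1}^k\frac1j\Big)\ln2 .$$
Since $e^{H(T)}2^{p-2k}\le\kappa_p$, the lemma follows. ∎

Insert Lemma 9 into (5) and use (4). Letting first $n$ and then $m$ tend to infinity proves (1).

For $k\ge5$, take $t=\lfloor k/5\rfloor$. The sum in (1) is at most $\ln\frac{k}{k-t}\le\ln\frac54$. Stirling's formula gives $t!/k^t=O\big(\sqrt k\,(5e)^{-k/5}\big)$. Hence
$$\delta_p=O(p^{3/2}\rho^p),\qquad \rho=(5e)^{-1/10}(5/4)^{\ln2}<0.8992.$$
Together with $\delta_p\le1$ for the remaining $p$, this gives $\delta_p\le K(0.9)^p$.

### The lower bound

Let $a=\lfloor p/4\rfloor$, so that $k-2a\in\{0,1\}$. By (2) and Theorem 1,
$$u_p(n)\ge u_4(\lfloor2n/k\rfloor)^a\,u_2(\lfloor n/k\rfloor)^{k-2a}=\big((3/2)^a+o(1)\big)(n/k)^k .$$
We have $k!/k^k\ge e^{-k}$ and $(3/2)^{1/4}e^{-1/2}>0.67$. Therefore
$$\delta_p\ge\tfrac12(3/2)^ae^{-k}\ge\tfrac13(0.67)^p.\qquad∎$$

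## 6. Proof of Theorem 3

A *$q$-random subset* contains each point independently with probability $q$. We use the Chernoff bound $\Pr[B<\mathbb EB/2]\le e^{-\mathbb EB/8}$ for a binomial variable $B$.

**Lemma 10.** Let $G\subset\mathbb R^p$ be generic with at least $p+s$ points, where $s\ge1$. For $0<q<1$, a $q$-random subset $R$ of $G$ is irredundant with probability at most
$$e^{-qs/8}+\exp\!\Big(-\frac{qs}{2}\,q^{2p/(qs)}\Big).$$

*Proof.* Choose distinct points $y^1,\dots,y^p$ successively, where $y^i$ has the largest $i$th coordinate among the points not yet chosen. Let $Z$ be the set of remaining points. Then $y^i_i>z_i$ for all $z\in Z$.

Put $Q=R\cap Z$. Except with probability at most $e^{-qs/8}$, we have $|Q|\ge qs/2$. Condition on such a $Q$.

For $z\in Q$, consider the event that $y^i\in R$ for all $i\in W(z,Q)$. On this event $z$ wins no coordinate in $R$. The event has probability $q^{|W(z,Q)|}$. These events are independent, because the sets $W(z,Q)$ are disjoint.

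So the conditional probability that $R$ is irredundant is at most
$$\exp\Big(-\sum_{z\in Q}q^{|W(z,Q)|}\Big)\le\exp\big(-|Q|\,q^{p/|Q|}\big),$$
where we used convexity. The function $x\mapsto xq^{p/x}$ is increasing, which completes the proof. ∎

### The upper bound

Let $N$ be a generic set attaining $u_p(n)$. After adding dominated points, we may assume $|N|=n$. Put $q=k/(n+k)$, and let $R$ be a $q$-random subset of $\widehat N$. By (3),
$$\Pr[R\in\Sigma]=(1-q)^n\sum_ih_iq^i .$$
Since the $h$-vector is nonnegative and symmetric,
$$|U(N)|\le2\sum_{i\le k}h_i\le2q^{-k}(1-q)^{-n}\Pr[R\in\Sigma].$$
The standard Stirling estimate for binomial coefficients gives
$$\binom{n+k}{k}q^k(1-q)^n\ge\sqrt{\frac{n+k}{8nk}}\ge\frac1{\sqrt{8\nu}}.$$
Every member of $\Sigma$, including $\{d^1,\dots,d^p\}$, is irredundant. Hence
$$u_p(n)\le2\sqrt{8\nu}\;\Phi_p(n)\,\Pr[R\text{ is irredundant}].\tag{7}$$
We bound this probability in two cases, using $p\le3k$.

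*Case $n\le7k$.* Here $q\ge1/8$ and $\ln(1/q)\le n/k$, so $q^{2p/(qn)}\ge e^{-48}$. Lemma 10 with $s=n$ bounds the probability by
$$e^{-n/64}+\exp(-e^{-48}n/16).$$

*Case $n>7k$.* Generate $R$ by taking an $8q$-random subset $G$ of $\widehat N$ and then a $\frac18$-random subset of $G$. We have $\mathbb E|G|\ge8k$. So $|G|\ge4k\ge p+k$, except with probability at most $e^{-k}$. Lemma 10 with $s=k$ bounds the probability by
$$e^{-k}+e^{-k/64}+\exp(-8^{-48}k/16).$$

In both cases the probability is at most $3e^{-c'\nu}$ for an absolute $c'>0$. By (7), the upper bound holds with $c=c'/2$.

### The lower bound

We have $\Phi_p(n)\le2\binom{n+k}{k}$.

If $n\ge k$, then (2) gives $u_p(n)\ge u_2(\lfloor n/k\rfloor)^k\ge(n/k)^k$. In this range $\Phi_p(n)\le2(2en/k)^k$.

If $n<k$, then (2) and $u_d(1)=d$ give $u_p(n)\ge\lfloor p/n\rfloor^n\ge(k/n)^n$. In this range $\Phi_p(n)\le2(2ek/n)^n$. ∎

## 7. Consequences for solver calls

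For completeness we give the elementary argument that local upper bounds also bound the number of calls from below.

Let $Y\subset(-\infty,M)^p$ be an unknown finite set of feasible objective vectors. A *call* specifies a convex, downward closed region $B\subseteq(-\infty,M)^p$ and a convex nondecreasing function $g$. It returns a minimizer of $g$ over $Y\cap B$, or reports infeasibility. This covers weighted-sum, $\varepsilon$-constraint and Chebyshev scalarizations, and the programs $P(u)$ of [1] with such a $g$.

**Proposition 11.** Suppose a deterministic algorithm finds the nondominated set of every $Y$ using such calls, whichever minimizers are returned. If $Y=N$ consists of mutually nondominated points, the algorithm makes at least $|U(N)|$ calls.

*Proof.* A call with optimal value $g^*$ certifies that $C=\{y\in B:g(y)<g^*\}$ misses $N$. Here $g^*=\infty$ for an infeasible call. Each such $C$ is convex and downward closed.

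For every $u\in U(N)$, these sets must cover $\{y:y<u\}$. Otherwise an uncovered $y$ could be added to $Y$ as a new nondominated point, and all answers would remain valid. So each $u$ lies in the closure of some $C$.

Suppose $\overline C$ contains distinct $u,u'\in U(N)$. Choose $j$ with $u_j<u'_j$, and let $z\in N$ be a defining point of $u$ for coordinate $j$. For small $\tau>0$ we have $z<u+\tau(u'-u)\in\overline C$. Since $C$ is downward closed, $z\in C$, a contradiction. ∎

Combining this with the algorithm of [1] and Theorems 1 and 2 gives the following.

**Corollary 12.** The optimal worst-case number of calls, over instances with at most $n$ nondominated points, is $\frac38n^2+O(n)$ for four objectives and $\frac{35}{36}n^2+O(n)$ for five. For every fixed $p\ge4$ it is $(\delta_p+o(1))\,\Phi_p(n)$, where $\frac13(0.67)^p\le\delta_p\le K(0.9)^p$.
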